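# Vacancy-induced chiral order in a kagome Heisenberg magnet: a proof, and the temperature scale $p/\ln(1/p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that vacancies create a chiral phase in the classical $J_1$–$J_3$ Heisenberg model on the kagome lattice, although the clean model is collinear. We prove that this phase exists when $J_1/J_3$ is small and nonzero. At fixed couplings, every sufficiently small dilution $p>0$ produces spontaneous breaking of time reversal, with a nearly saturated chirality for $T\le c_1J_3\,p/\ln(1/p)$. We also prove that the spins are locally collinear for $p/\ln(1/p)\ll T/J_3\ll1$. The saturated chiral state therefore ends on a scale logarithmically smaller than $p$.

---

A two-dimensional Heisenberg magnet cannot break spin-rotation symmetry at $T>0$, but it can break time reversal if its spins are noncoplanar. When the ground states are accidentally degenerate, the outcome depends on what lifts the degeneracy. Henley showed that thermal fluctuations tend to select collinear states, and vacancies the least collinear ones [1]. The two effects are usually described by biquadratic couplings of opposite signs, proportional to $T$ and to the vacancy concentration $p$ [2–4].

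Letouzé, Viot and Messio [5] applied this idea to the $J_1$–$J_3$ kagome model, whose clean version has collinear order [6]. Their simulations at $J_1=-J_3$, on lattices of linear size up to 128, show a chiral phase below $T_c\simeq4p$ for $p<0.05$. The same competition has since been studied in a square-lattice XY model, by simulations and spin-wave theory [7]. Finite samples cannot settle whether such a phase exists, because dilution also generates random fields that may act only at very large distances. The closest published theorems we know concern thermal selection in a clean XY model [8] and order induced by a uniaxial random field [9,10].

In this Letter we prove that the chiral phase exists in the infinite system, with $O(3)$ spins and independent vacancies. We also determine the temperature scale on which its chirality is close to saturation.

The Hamiltonian is
$$
\mathcal H=J_1\sum_{\langle i,j\rangle}\eta_i\eta_j\,\mathbf S_i\cdot\mathbf S_j+J_3\sum_{\langle i,j\rangle_3}\eta_i\eta_j\,\mathbf S_i\cdot\mathbf S_j .\tag{1}
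$$
The $\mathbf S_i$ are unit vectors of $\mathbb R^3$, and the $J_3$ bonds run along the kagome lines. Each $\eta_i$ is independently $0$ with probability $p$ and $1$ otherwise. We set $J_3=1$, $J_1=J$ and $\beta=1/T$.

For small $|J|$, a clean ground state consists of Néel orders on the three sublattices $A,B,C$, with arbitrary directions $n_A,n_B,n_C$. On each triangle we measure
$$
\chi=\mathbf S_A\cdot(\mathbf S_B\times\mathbf S_C),\qquad W=\sum_{X<Y}\big[1-(\mathbf S_X\cdot\mathbf S_Y)^2\big],\tag{2}
$$
both set to zero if a site is vacant. One has $|\chi|\le W/2$. Collinear states have $W=0$. Octahedral states, with orthogonal Néel vectors, have $\chi=\pm1$.

The sample $\Omega$ is a square of unit cells whose side is any multiple of a length $\ell$ fixed in the Supplemental Material. It is surrounded by undiluted spins frozen in an octahedral state with $\chi=+1$. We write $\chi_\Omega$ and $W_\Omega$ for averages over its triangles, brackets for thermal averages, and an overline for the disorder average.

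**Theorem 1.** *For every $\varepsilon\in(0,1)$ there are $j_0,c_1>0$ with the following property. For each $0<|J|\le j_0$ there is $p_0>0$ such that, if $0<p\le p_0$ and $0<T\le c_1p/\ln(1/p)$, then*
$$
\overline{\langle\chi_\Omega\rangle}\ge1-\varepsilon\quad\text{for all sample sizes.}\tag{3}
$$
*Moreover, for almost every arrangement of the vacancies, the infinite system has two distinct Gibbs states exchanged by $\mathbf S\to-\mathbf S$.*

The Gibbs state is unique at high temperature, so a phase transition occurs at some $T_c\ge c_1p/\ln(1/p)$.

**Theorem 2.** *There are $j_0,C>0$ such that, for $0<|J|\le j_0$,*
$$
\limsup_{|\Omega|\to\infty}\ \overline{\langle W_\Omega\rangle}\le\frac{C\,p}{J^2\,T\ln(1/p)}+R(T,p),\tag{4}
$$
*where $R\to0$ as $(T,p)\to(0,0)$ at fixed $J$. The first term is absent for $p=0$.*

Thus, as $p\to0$, the chirality stays close to 1 along $T=c_1p/\ln(1/p)$ and tends to zero along every line $T\propto p$. At $p=0$, Eq. (4) is the usual thermal selection of collinear states, so the order in Theorem 1 is created by the vacancies.

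We now outline the three ideas of the proofs, which are given in full in the Supplemental Material.

The first is screening. A vacancy on $B$ gains an energy of order $J^2$ when $n_B$ is perpendicular to $n_A$ and $n_C$, which suggests an anisotropy $pJ^2$. However, twisting a Néel vector by an angle $\alpha$ between the vacancy and a distance $r$ costs only $\pi\alpha^2/\ln r$. At small $p$ each vacancy therefore obtains its preferred orientation locally. The anisotropy left at large scales is of order $p/\ln(1/p)$, independently of $J$. The same logarithm governs perforated planar media [11].

The second is convexity. Because of screening, every preference of a vacancy matters as $p\to0$, however weak it is. In particular, symmetry allows a $B$ vacancy to favor a position-dependent sign of $n_A\cdot n_C$, so leading-order perturbation theory does not determine the selected state. We show that the exact vacancy energy is convex in the products $n_X\cdot n_Y$. These products average to zero over the possible vacancy positions, and Jensen's inequality then selects the octahedral states.

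The third is a Peierls argument on two length scales, following the general scheme of Ref. [10]. Vacancies do not distinguish $\mathbf S$ from $-\mathbf S$, so reversing a domain costs no bulk energy. The new difficulty is that the local frame lies in $SO(3)$ and can wind along a domain wall. We unwind it by cutting $SO(3)$ along a random surface.

In summary, dilution produces true chiral long-range order in model (1), and the chirality falls from nearly 1 to nearly 0 on the scale $p/\ln(1/p)$, up to factors depending on $J$. We have not computed $j_0$ or $p_0$, and the proof does not reach the value $J=-1$ simulated in Ref. [5]. Theorem 2 bounds the magnitude of the chirality but does not exclude weak chiral order at higher temperatures. The universality class of the transition also remains open.

---

# Supplemental Material

Section I fixes the notation. Section II treats one vacancy, and Sec. III derives an effective energy at finite dilution. Sections IV and V prove Theorems 1 and 2.

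## I. Notation and lattice estimates

The letters $C,c$ denote positive absolute constants that may change from line to line, and $|J|$ is small. The symbol $o(1)$ refers to $p\to0$ at fixed $J$. We take $p$ so small that such terms are below $|J|^3$. Each vacant site carries a dummy spin that does not enter $\mathcal H$.

### Staggered variables

Label the cells by $x\in\mathbb Z^2$, with $|x|$ the sup norm. Put $a_A=(1,0)$, $a_B=(0,1)$ and $a_C=(-1,-1)$. Up to a linear map, site $X$ of cell $x$ lies at $x+a_X/2$, and its $J_3$ bonds point along $\pm a_Y$ with $Y\ne X$.

Let $s_X$ be the character of $\mathbb Z^2$ with $s_X(a_X)=1$ and $s_X(a_Y)=-1$ for $Y\neq X$. Then $s_As_Bs_C=1$. Write $\mathbf S_X(x)=-s_X(x)u_X(x)$, and view the triple $u(x)$ as a $3\times3$ matrix with unit columns. Outside $\Omega$, $u=\mathbf 1$.

The two triangles through site $A$ of cell $x$ take their $B$ and $C$ sites from the cells $(x+a_A,\,x-a_C)$ and $(x-a_B,\,x+a_A)$. On both, $\chi$ is the determinant of the three vectors $u$.

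For a matrix $m$, let $\omega(m)$ be its Frobenius distance to $O(3)$. For a triple of unit vectors put $\sigma_{XY}=m_X\cdot m_Y$. The singular value decomposition gives $\omega^2\le2\sum_{X<Y}\sigma_{XY}^2$.

Let $\nabla_YF(x)=F(x+a_Y)-F(x)$. A $J_3$ bond has energy $\frac12|\nabla_Yu_X|^2$, up to a constant. The clean $J_1$ energy is $J\sum s_YF\cdot\nabla_YG$, summed over $x$ and cyclic $(X,Y,Z)$, with $F=u_X$ and $G=u_Z(\cdot+a_X)$. A shift by $a_X$ and a summation by parts along $a_Y$ give
$$
\sum_xs_YF\cdot\nabla_YG=\tfrac12\sum_xs_Y\big[\nabla_YF(x-a_Y)\cdot\nabla_XG(x)-\nabla_XF(x)\cdot\nabla_YG(x+a_X)\big].
$$
Every difference on the right is a sum of at most two $J_3$-bond differences. Hence the clean energy is $\sum_xe_x$, up to a constant, with
$$
e_x=d_x+Jq_x,\qquad d_x=\frac1{98}\sum_{|y-x|\le3}\ \sum_{X\ne Y}|\nabla_Yu_X(y)|^2,\qquad|q_x|\le Cd_x .\tag{S1}
$$
The quadratic form $q_x$ couples only different sublattices. We write $D_R=\sum_{x\in R}d_x$.

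### Scales

With lengths rounded to even integers, set
$$
\Lambda=\ln\frac1p,\quad r\simeq\frac{p^{-1/2}}{\Lambda},\quad\lambda\simeq p^{-1/2}\Lambda^{1/4},\quad\kappa=\frac\pi{\ln r},\quad K=p\kappa,\quad\xi\simeq K^{-1/2}.
$$
Thus $\kappa\simeq2\pi/\Lambda$, $K\lambda^2\asymp\Lambda^{-1/2}$ and $r\ll\lambda\ll\xi$. Let $\mathcal A_\rho$ be the annulus $\rho<|x|\le2\rho$ around a given center.

### Standard estimates

Each sublattice is a square lattice. We use the Poincaré inequality and two standard consequences of the asymptotics $\frac1{2\pi}\ln|x|+O(1)$ of the potential kernel [12]. Removing the central site affects neither.

**(P1)** On a square or annulus $R$ of size $\rho$, any two values of a field on one sublattice satisfy $|w(x)-w(y)|^2\le C\ln\rho\;D_R(w)$.

**(P2)** Let $\varphi$ be a real function on one sublattice of $\{|x|\le r\}$. If it vanishes at a site within a bounded distance of the center and has mean $\bar\varphi$ on $\mathcal A_{r/2}$, then $D(\varphi)\ge(1-o(1))\kappa\bar\varphi^2$. Conversely, some $\varphi$ with values in $[0,1]$ equals 0 for $|x|\le\Lambda^C$, equals 1 for $|x|\ge r/2$, and has $D(\varphi)\le(1+o(1))\kappa$.

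The next lemma is a lattice version of the projection of Ref. [13].

**Lemma 1.** *Let $y$ be a field with values in the unit ball and $R$ a finite set. There is a unit field $u$ with $|u-y|\le C(1-|y|)$ at every site and $D_R(u)\le CD_R(y)$.*

*Proof.* For $|a|\le\frac12$, let $\Pi_a(y)$ be the point where the ray from $a$ through $y$ meets the sphere. This map fixes the sphere, and $|\Pi_a(y)-\Pi_a(y')|\le C|y-y'|/|y-a|$. Comparing $y$ with a nearest unit vector gives the first bound. In three dimensions the average of $|y-a|^{-2}$ over $a$ is bounded, so some $a$ gives the second. ∎

The *flat value* of $u$ in $\mathcal A_\rho$, $\rho\ge40$, is a triple $m$ of unit vectors closest to the mean of $u$ there. To *flatten* $u$, interpolate linearly between $u$ and $m$ on $5\rho/4\le|x|\le7\rho/4$ and apply Lemma 1. The result equals $u$ on one chosen side and $m$ on the other. By the Poincaré inequality, its energy on $\mathcal A_\rho$ is at most $CD_{\mathcal A_\rho}(u)$.

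## II. A single vacancy

Place a vacancy on site $B$ of cell 0, the other sublattices being treated identically, and let $\Delta=\{|x|\le r\}$. Let $E$ be $\sum_\Delta e_x$ minus the eight bonds of the missing spin. Let $D$ be $D_\Delta$ minus its four $J_3$ bonds.

Two $J_3$ bonds pass over the vacancy, one on $A$ and one on $C$. As *reference sites*, take one end of each and a $J_3$ neighbor of the vacancy. Let $n$ be the triple of values of $u$ on these sites. Since $E$ does not depend on the dummy spin, we may set that spin equal to $n_B$. Then
$$
E=D+JQ+J\,n_B\cdot(g_A+g_C),\qquad|Q|\le CD,\tag{S2}
$$
where $g_A,g_C$ are, up to signs, the differences of $u$ along the two bonds. The quadratic form $E$ is defined for fields with any number of components.

Let $f(n)$ be the minimum of $E$ over unit fields in $\mathbb R^3$ with reference values $n$, and let $u^*$ be a minimizer.

### The core

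**Lemma 2.**

*(a) For some absolute $\nu>0$ and all $\rho\ge1$, $D_{\{\rho<|x|\le r\}}(u^*)\le CJ^2\rho^{-\nu}$. Also $|u^*-n|\le C|J|$ everywhere.*

*(b) Every unit field $u$ in $\mathbb R^k$, $k\ge3$, with reference values $n$ satisfies*
$$E(u)\ge f(n)+(1-C|J|)\,D(u-u^*).$$

*(c) $f(n)-\min f\ge cJ^2(\sigma_{AB}^2+\sigma_{BC}^2)-C|J|^3$.*

*Proof.* (a) The constant field has $E=0$, while $E\ge\frac12D-C|J|\sqrt D$. Hence $D(u^*)\le CJ^2$.

We now use hole filling [14]. Let $\mathcal D(\rho)=D_{\{\rho<|x|\le r\}}(u^*)$. Flatten $u^*$ in $\mathcal A_\rho$, keeping the inside. Minimality gives $\mathcal D(\rho)\le C[\mathcal D(\rho)-\mathcal D(2\rho)]$ for $40\le\rho\le r/2$, and the power law follows. By (P1), the oscillation of $u^*$ on $\mathcal A_\rho$ is at most $C|J|\rho^{-\nu/2}\sqrt{\ln\rho}$. Summing over dyadic $\rho$ gives the second claim.

(b) We use Lagrange multipliers, as in the general theory of classical ground states [15]. Let $E(\cdot,\cdot)$ be the bilinear form of $E$, and let $w=u-u^*$. Away from the reference sites the gradient of $E$ at $u^*$ is parallel to $u^*$, and on those sites $w=0$. Since $2u^*\cdot w=-|w|^2$ at every site,
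$$
E(u)-E(u^*)=E(w)-E(u^*,|w|^2u^*).
$$
By (S2), $E(w)\ge(1-C|J|)D(w)$.

Let $\|w\|_x$ be the maximum of $|w|$ on the sites entering $d_x$. By (P1), $\|w\|_x^2\le C\ln(2+|x|)D(w)$. Part (a) then gives $\sum_xd_x(u^*)\|w\|_x^2\le CJ^2D(w)$. The product rule and the Cauchy–Schwarz inequality yield
$$
|E(u^*,|w|^2u^*)|\le C\sum_x\Big[d_x(u^*)\|w\|_x^2+\|w\|_x\sqrt{d_x(u^*)d_x(w)}\Big]+C|J|\,\|w\|_0^2\le C|J|D(w).
$$

(c) For $X=A,C$, let $R_X\in[\frac14,1]$ be the effective resistance, in the network defined by $D$, between the ends of the bond passing over the vacancy. Then $D\ge\sum_X|g_X|^2/2R_X$. Since $|g_X\cdot n_X|=|g_X|^2/2$,
$$
|n_B\cdot g_X|\le|g_X|\sqrt{1-\sigma_{XB}^2}+|g_X|^2/2 .
$$
Minimizing over $|g_X|$ gives $f(n)\ge-\frac{J^2}2\sum_XR_X(1-\sigma_{XB}^2)-C|J|^3$.

For orthonormal $n$, take $u_B=n_B$ and $u_X=n_X\cos\varphi_X+n_B\sin\varphi_X$. Here $\varphi_X$ is the potential, vanishing at the reference site, of a current $|J|$ between the two ends. With the favorable signs, $E\le-\frac{J^2}2(R_A+R_C)+C|J|^3$. ∎

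By (b), extra spin components do not lower the minimum. So $f$ is defined for triples in any dimension and depends only on their scalar products.

Given four fields $u^s$, the orthogonal sum $\frac12\bigoplus_su^s$ is a unit field whose energy is the mean of the four energies. This gives the convexity property
$$
f\Big(\tfrac12\bigoplus_sn^s\Big)\le\tfrac14\sum_sf(n^s).\tag{S3}
$$

### Screening

Let $\angle(n,m)^2$ be the sum of the three squared angles between $n_X$ and $m_X$. Define
$$
\Phi(m)=\min_n\big[f(n)+\kappa\,\angle(n,m)^2\big].
$$
This function is $O(3)$ invariant and $C\kappa$-Lipschitz, and $\min f\le\Phi\le\min f+C\kappa$. Let $\Phi^0$ be its value on orthonormal triples.

**Lemma 3.**

*(a) If $m$ is the flat value of $u$ in $\mathcal A_r$, then $E(u)\ge\Phi(m)-C\kappa\big(|J|+\sqrt{D_{\mathcal A_r}(u)}\big)$.*

*(b) For every $m$, some $u$ equal to $m$ for $|x|\ge r/2$ has $E(u)\le\Phi(m)+C|J|\kappa$.*

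*Proof.* (a) Let $n$ be the reference values of $u$, and let $w=u-u^*$. If $D(w)$ exceeds a large multiple of $\kappa$, Lemma 2(b) already gives $E(u)\ge\Phi(m)$.

Otherwise every bond difference of $w$ is $o(1)$. The field $n+w$ is within $C|J|$ of $u$. The angle $\varphi_X$ between $n_X+w_X$ and $n_X$ therefore obeys $|\nabla\varphi_X|\le(1+C|J|)|\nabla w_X|$, and it vanishes at the reference site. By (P2),
$$
D(w)\ge(1-C|J|)\,\kappa\sum_X\bar\varphi_X^2 .
$$
In this case Lemma 2(a) gives $D_{\mathcal A_{r/2}}(u)=o(1)$. By the Poincaré inequality on $\mathcal A_{r/2}\cup\mathcal A_r$, the mean $\bar\varphi_X$ differs from the angle between $n_X$ and $m_X$ by at most $C(|J|+\sqrt{D_{\mathcal A_r}(u)})$. Lemma 2(b) now gives the claim.

(b) Take $n$ optimal for $\Phi(m)$. Flatten $u^*$ in $\mathcal A_\rho$ with $\rho=\Lambda^{2/\nu}$, keeping the inside. This costs $O(\Lambda^{-2})$, and the flat value is within $C|J|$ of $n$. Join that value to $m$ along three geodesics, parametrized by the functions of (P2). ∎

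### Selection of the octahedral states

Translating the vacancy by a lattice vector $x_0$ replaces $\Phi(m)$ by $\Phi(m^s)$, where $m^s_X=s_X(x_0)m_X$. The four sign patterns with $s_As_Bs_C=1$ all occur. With three sublattices there are twelve *types* of vacancy, whose functions we denote by $\Phi_j$.

**Lemma 4.** *For every triple $m$ of unit vectors, $\sum_{j=1}^{12}[\Phi_j(m)-\Phi_j^0]\ge\kappa\big[c\,\omega(m)^2-C|J|^{1/2}\big]$.*

*Proof.* Consider the four $B$ types, and let $n^s$ be optimal for $\Phi(m^s)$. Then $f(n^s)\le\min f+C\kappa$. Since $\kappa\le|J|^3$, Lemma 2(c) gives
$$
|n^s_A\cdot n^s_B|+|n^s_B\cdot n^s_C|\le C|J|^{1/2}.\tag{S4}
$$
Form $\hat n=\frac12\bigoplus n^s$ and $\hat m=\frac12\bigoplus m^s$ in $\mathbb R^{12}$. The triple $\hat m$ is orthonormal, because $\sum_ss_Xs_Y=0$ for $X\ne Y$. By (S3) and the convexity of $\arccos^2$,
$$
\tfrac14\sum_s\Phi(m^s)\ge f(\hat n)+\kappa\,\angle(\hat n,\hat m)^2 .\tag{S5}
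$$

Write $\hat n_A\cdot\hat n_C=\sin2\alpha$ with $|\alpha|\le\pi/4$, and define
$$
\hat n^\circ=(\hat m_A\cos\alpha+\hat m_C\sin\alpha,\ \ \hat m_B,\ \ \hat m_A\sin\alpha+\hat m_C\cos\alpha).
$$
Put $\hat n_\pm=(\hat n_A\pm\hat n_C)/\sqrt2$, and define $\hat m_\pm$ and $\hat n_\pm^\circ$ likewise. Then $|\hat n_\pm|=\cos\alpha\pm\sin\alpha$ and $\hat n^\circ_\pm=|\hat n_\pm|\hat m_\pm$. The tangent to $\arccos^2$ at $\cos\alpha$ bounds the $A$ and $C$ terms of $\angle(\hat n,\hat m)^2$ from below by
$$
2\alpha^2+\frac{2\alpha}{\sin\alpha}\sum_\pm\big(|\hat n_\pm|-\hat n_\pm\cdot\hat m_\pm\big)\ \ge\ 2\alpha^2+\frac1{\sqrt2}\sum_\pm|\hat n_\pm-\hat n^\circ_\pm|^2 .
$$
Adding the $B$ term gives $\angle(\hat n,\hat m)^2\ge2\alpha^2+\frac12|\hat n-\hat n^\circ|^2$.

Next realize the triple $\hat n$ in $\mathbb R^3$. It also satisfies (S4). Move $\hat n_A$ and $\hat n_C$ into the plane perpendicular to $\hat n_B$, and turn them symmetrically until they are orthogonal. Each moves by at most $|\alpha|+C|J|^{1/2}$, so
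$$
\Phi^0\le f(\hat n)+\kappa\big(2\alpha^2+C|J|^{1/2}\big).
$$
Comparing with (S5),
$$
\tfrac14\sum_s\Phi(m^s)-\Phi^0\ge\kappa\big[\tfrac12|\hat n-\hat n^\circ|^2-C|J|^{1/2}\big].
$$

Finally write $\hat n^\circ=\frac12\bigoplus n^{\circ s}$. With $\sigma$ denoting the products of $m$,
$$
n^{\circ s}_A\cdot n^{\circ s}_B=s_As_B\,\sigma_{AB}\cos\alpha+s_Bs_C\,\sigma_{BC}\sin\alpha .
$$
Its mean square over $s$ is at least $\sigma_{AB}^2/2$. Hence (S4) gives $\sigma_{AB}^2\le C(|J|+|\hat n-\hat n^\circ|^2)$, and the same holds for $\sigma_{BC}^2$. Summing over the three sublattices proves the lemma. ∎

## III. Effective energy at finite dilution

Cut the lattice into *blocks* $b$ of side $\lambda$. A vacancy is *regular* if:

- it is at least $10r$ from the edge of its block and from all other vacancies;
- its block contains at most $\Lambda^{2/3}$ vacancies.

The square of radius $2r$ around a regular vacancy is its *patch*. Patches cover a fraction at most $C\Lambda^{-11/6}$ of each block.

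Let $\mathcal H'$ be the Hamiltonian in which the irregular vacancies are refilled with their dummy spins. It differs from $\mathcal H$ by at most eight bounded bond terms per irregular vacancy. Up to a constant, $\mathcal H'=\sum_bH_b$. Here $H_b$ is $\sum_{x\in b}e_x$, with the sum over the square $\Delta_i$ of each regular vacancy $i$ replaced by $E_i$.

Let $I_b$ count the irregular vacancies of $b$, and $N_{b,j}$ the regular ones of type $j$. Define
$$
\Xi_b=I_b+\kappa\sum_j|N_{b,j}-p\lambda^2/4|,\qquad\delta_b=C|J|^{1/2}K\lambda^2+C\,\Xi_b,\qquad E_b^0=\sum_jN_{b,j}\Phi_j^0,
$$
with $\Xi_b=0$ outside $\Omega$. Let $D_b^{\rm out}$ be $D_b$ with the squares $\Delta_i$ omitted, and put
$$
F_R(v)=D_R(v)+K\sum_{x\in R}\omega(v(x))^2 .
$$

**Proposition.**

*(i) Given $u$, flatten it in $\mathcal A_r$ around each regular vacancy, keeping the outside, and call the result $v$. Then*
$$H_b(u)-E_b^0\ge cF_b(v)+cD_b^{\rm out}(u)-\delta_b .$$

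*(ii) Given any unit field $v$ equal to $\mathbf 1$ outside $\Omega$, some $u$ equal to $v$ outside the patches satisfies*
$$H_b(u)-E_b^0\le CD_b(v)+CK\sum_{x\in b}\omega(v(x))+\delta_b .$$

*Proof.* Both claims follow from (S1) for blocks outside $\Omega$. Otherwise let $m_i$ be the flat value at vacancy $i$, and let $m_b$ be a unit triple closest to the mean of $v$ on $b$. Apply the Poincaré inequality on a chain of dyadic squares of sizes from $r$ to $\lambda$. This gives
$$
|m_i-m_b|\le C\ln\Lambda\,\sqrt{D_b(v)},\qquad\lambda^{-2}\sum_{x\in b}|v-m_b|^2\le CD_b(v).\tag{S6}
$$
There are at most $\Lambda^{2/3}$ regular vacancies. Replacing every $m_i$ by $m_b$ in $\sum_i\Phi_i(m_i)$ therefore costs at most $C\Lambda^{-1/3}\ln\Lambda\sqrt{D_b(v)}$. This is bounded by an arbitrarily small fixed multiple of $D_b(v)$ plus $O(\Lambda^{-2/3}\ln^2\Lambda)=o(K\lambda^2)$.

For (i), note that $D_b(v)\le CD_b^{\rm out}(u)$. The cells outside the $\Delta_i$ contribute at least $\frac12D_b^{\rm out}(u)$. Apply Lemma 3(a), absorbing its square-root terms in the same way, to get
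$$
H_b(u)-E_b^0\ge\tfrac14D^{\rm out}_b(u)+\sum_jN_{b,j}\big[\Phi_j(m_b)-\Phi_j^0\big]-\delta_b .
$$
Replacing $N_{b,j}$ by $p\lambda^2/4$ costs at most $C\Xi_b$. Lemma 4 then supplies $cK\lambda^2\omega(m_b)^2$, up to an error included in $\delta_b$. Finally, (S6) gives
$$
K\sum_{x\in b}\omega(v)^2\le2K\lambda^2\omega(m_b)^2+o(1)D_b(v).
$$

For (ii), flatten $v$ around each regular vacancy and insert the field of Lemma 3(b). Then use $\Phi_j(m_b)-\Phi_j^0\le C\kappa\,\omega(m_b)$ and (S6). ∎

Group the blocks into *boxes* $\Box$ of side $\ell\simeq M\xi$, where the constant $M$ is chosen in Sec. IV. For a union $R$ of blocks, write $\Xi_R=\sum_{b\subset R}\Xi_b$.

**Lemma 5.** *For fixed $M$ and $z>0$, $\overline{e^{z\Xi_\Box}}\to1$ as $p\to0$.*

*Proof.* A box contains $O(\Lambda^{1/2})$ independent blocks, so it suffices to show $\overline{e^{z\Xi_b}}=1+o(\Lambda^{-1/2})$ for every $z$. By convexity of the exponential, the following contributions can be treated separately.

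- The number of vacancies near the edge is binomial with mean $O(p\lambda r)=O(\Lambda^{-3/4})$.
- Every close pair lies in one square of one of four shifted grids of mesh $40r$. For each grid, the number of vacancies in multiply occupied squares has exponential moment $[1+O(p^2r^4)]^{O(\lambda^2/r^2)}=1+O(\Lambda^{-3/2})$.
- Overcrowding contributes at most $\exp[-\Lambda^{2/3}+O(\Lambda^{1/2})]$, by the exponential Markov inequality.
- The total number $N$ of vacancies of one type is binomial with mean $p\lambda^2/4$. So $\kappa|N-p\lambda^2/4|$ has exponential moment $1+O(\kappa\Lambda^{1/4})=1+O(\Lambda^{-3/4})$. ∎

## IV. Low temperatures: proof of Theorem 1

Let $\theta$ be small and $M$ large, with $\theta M\ge1$. Given $u$, let $v$ be the field of Proposition (i). A box is *hot* if $F_\Box(v)\ge\theta M$, and *cold* otherwise.

### Contours

Let $R$ be a cold box, or two cold boxes sharing an edge. Let $\phi$ be $2\det v$ truncated to $[-1,1]$. It can change between neighboring cells only if $v$ jumps by at least $c$, or if one of the cells has $|\det v|<\frac12$ and hence $\omega\ge c$. Therefore
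$$
\sum_R|\nabla\phi|\le C\sum_R(\xi d_x+\omega^2/\xi)\le C\xi F_R\le C\theta\ell .
$$
By the co-area formula and the isoperimetric inequality in a rectangle, one of the sets $\{\phi=1\}$ and $\{\phi=-1\}$ has at most $C\theta^2\ell^2$ cells. The set $\{|\phi|<1\}$ has at most $CF_R/K\le C\theta^2\ell^2$ cells. So there is a sign $s$ with
$$
\#\{x\in R:\ s\det v(x)<\tfrac12\}\le C\theta^2\ell^2 .\tag{S7}
$$
For small $\theta$, each cold box thus has a definite sign, and cold boxes sharing an edge have the same sign.

A *contour* $\Gamma$ is a maximal set of hot boxes connected through edges or corners, and $|\Gamma|$ is its number of boxes. Its *layer* consists of the at most $8|\Gamma|$ boxes touching it, all of which are cold. Let $\Gamma^+$ be the union of $\Gamma$ and its layer.

In each edge-connected component $U$ of the complement of $\Gamma$, the layer is edge-connected [16]. It therefore has a single sign $s_U$.

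If a box $\Box_0$ is not cold and positive, some contour contains or encloses it. The outermost such contour has $s_U=+1$ on its unbounded side. All frozen cells lie on that side or in $\Gamma$. We now remove this contour.

### Unwinding the frame

Let $\gamma=M^{-1/3}$, and let $a$ be uniform among the unit quaternions within angle $\pi/6$ of $1$. For a matrix $m$ near $SO(3)$, let $q$ be the quaternion of the nearest rotation, with its sign fixed by $q\cdot a\ge0$. For $0\le t\le1$, let $R_t(m)$ be the rotation with quaternion proportional to $(1-t)q+t$. This vector has norm at least $\frac12$.

Let $\zeta_0$ be a Lipschitz cutoff equal to 1 within a small fixed distance $c_0$ of $SO(3)$ and to 0 beyond $2c_0$. Define
$$
\Psi_t(m)=\mathbf 1+\zeta_0(m)\min(1,\,q\cdot a/\gamma)\,\big[R_t(m)-\mathbf 1\big].
$$
The prefactor vanishes where $q$ jumps. Hence $\Psi_t$ is $(C/\gamma)$-Lipschitz in $m$ and $C$-Lipschitz in $t$. Also $\Psi_1\equiv\mathbf 1$ and $\Psi_t(\mathbf 1)=\mathbf 1$.

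Let $I_{\rm cut}$ be the indicator of $\{\zeta_0>0,\ q\cdot a<\gamma\}$. Its mean over $a$ is at most $C\gamma$. Let $I_{\rm min}$ be the indicator of $\{\det m<\frac12\}$. From the definition,
$$
\omega(\Psi_t(m))\le C\big(\omega(m)^2+I_{\rm cut}\big),\qquad|\Psi_0(m)-m|\le C\big(\omega(m)+I_{\rm min}+I_{\rm cut}\big).\tag{S8}
$$

### Energy of a contour

Let $h(x)$ be the distance from $x$ to $\Gamma$, and let $h_0$ be a uniform integer in $[\ell/4,\ell/2]$. Define two piecewise linear functions of $h$:

- $\psi$ rises from 0 to 1 as $h$ falls from $h_0$ to $h_0-\xi$;
- $t$ rises from 0 to 1 as $h$ falls by a further $M^{1/6}\xi$.

With $\tilde v=s_Uv$ on each $U$, set
$$
y=(1-\psi)\,\tilde v+\psi\,\Psi_t(\tilde v).
$$
This field equals $\tilde v$ for $h\ge h_0$. It equals $\mathbf 1$ on and near $\Gamma$, and on all frozen cells.

Let $V$ be the union of the blocks meeting $\{h\le h_0+5\}$. Lemma 1 turns $y$ into a unit field $v'$ with $D_V(v')\le CD_V(y)$ and $\omega(v')\le C\omega(y)$.

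Consider the wide band $\mathcal B=\{|h-h_0|\le3M^{1/6}\xi\}$ and the thin band $\mathcal B'=\{|h-h_0|\le2\xi\}$. Both lie in the layer when $M$ is large. Since $\lambda\ll\xi$, and $t=0$ wherever $\psi$ varies, (S8) gives
$$
D_V(v')+K\sum_V\omega(v')\le C\sum_{\mathcal B}\Big[\frac{d_x(v)}{\gamma^2}+\frac K{M^{1/3}}+K\omega^2+KI_{\rm cut}\Big]+CK\sum_{\mathcal B'}\big[\omega+I_{\rm min}\big].
$$
On the right, $\omega$ and the indicators are evaluated at $\tilde v$.

We average over $a$ and $h_0$. A given cell belongs to $\mathcal B$ with probability at most $CM^{-5/6}$, and to $\mathcal B'$ with probability at most $C/M$. Summed over a whole cold box, the first bracket has mean at most $CM^{5/3}$. On such a box, the Cauchy–Schwarz inequality gives $K\sum\omega\le CM^{3/2}$, and (S7) gives $K\sum I_{\rm min}\le C\theta^2M^2$. So for some $a$ and $h_0$,
$$
D_V(v')+K\sum_V\omega(v')\le C\big(M^{5/6}+\theta^2M\big)|\Gamma| .\tag{S9}
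$$

Define $u'$ by applying Proposition (ii) to $v'$ in the blocks of $V$, and by $u'=s_Uu$ elsewhere. The two definitions match because patches stay away from block edges. The energies $H_b$ outside $V$ are unchanged.

Now use Proposition (i), the bound $F_\Gamma(v)\ge\theta M|\Gamma|$, and (S9). The bond terms in $\mathcal H-\mathcal H'$ change by at most $C\,\Xi_{\Gamma^+}$. We obtain
$$
\mathcal H(u)-\mathcal H(u')\ge\big[c\theta M-C\theta^2M-CM^{5/6}-C|J|^{1/2}M^2\big]|\Gamma|+cD_V^{\rm out}(u)-C\,\Xi_{\Gamma^+}.\tag{S10}
$$
Choose $\theta$ small, then $M$ large, then $j_0$ small, so that the bracket is at least 3.

### Entropy

Fix $\Gamma$, $h_0$ and the signs $s_U$. Let $N\le27\ell^2|\Gamma|$ be the number of unfrozen spins in $V$. Given the spins outside $V$, flip them by the signs $s_U$, and let $\mathcal H_{\min}$ be the resulting minimum of $\mathcal H$ over the $N$ spins. Let $\mathcal E$ be the event that (S10) holds with the bracket replaced by 3 and $\mathcal H(u')$ by $\mathcal H_{\min}$.

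For an upper bound, take a spanning tree on each sublattice of each block, with the $\Delta_i$ removed. Integrating from the leaves, with normalized measure on each sphere,
$$
\int e^{-\beta cD_V^{\rm out}}\le C^NT^{N-N'},\qquad N'\le C\Lambda^{-11/6}\ell^2|\Gamma| .
$$

For a lower bound, keep the flipped exterior and confine each spin to a cap of radius $\sqrt T$ around the minimizer. The mean of each spin is $1-O(T)$ times the cap center, and $\mathcal H$ is multilinear. By Jensen's inequality, the integral of $e^{-\beta\mathcal H}$ is at least $(cT)^Ne^{-\beta\mathcal H_{\min}-CN}$.

The flip preserves the integration measure, so
$$
\mathbb P(\mathcal E)\le\exp\big[-\beta\big(3|\Gamma|-C\,\Xi_{\Gamma^+}\big)+CN+N'\ln(1/T)\big].
$$
For $T\le c_1p/\Lambda$ we have $TN\le Cc_1M^2|\Gamma|$ and $TN'\ln(1/T)=o(1)|\Gamma|$. There are at most $\ell\,2^{8|\Gamma|}$ choices of $h_0$ and of the signs. For small $c_1$, the union of these events therefore has probability at most $e^{-\beta|\Gamma|}$ whenever $C\,\Xi_{\Gamma^+}\le|\Gamma|$.

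By Lemma 5 and the independence of boxes, this condition fails with disorder probability at most $(2e^{-z})^{|\Gamma|}$, for any fixed $z$ and small enough $p$. At most $C^k$ contours of size $k$ contain or enclose $\Box_0$. Summing over them, the disorder-averaged probability that $\Box_0$ is not cold and positive tends to zero as $p\to0$. The convergence is uniform in $\Omega$, $\Box_0$ and $T\le c_1p/\Lambda$.

### Conclusion

On a cold positive box, (S7) and $F_\Box<\theta M$ show that the mean of $\det v$ is at least $1-C\theta^2-CM^{-1/2}$. Away from patches and vacancies, $|\chi-\det v(x)|\le C\sqrt{d_x(v)}$, whose mean over the box is $o(1)$. Patches and triangles with a vacancy have disorder-averaged density $o(1)$.

Taking $\theta$ and $1/M$ small enough in terms of $\varepsilon$, we get $\overline{\langle\chi_\Box\rangle}\ge1-\varepsilon$ for every box of $\Omega$. This proves (3).

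Finally, fix a box and let $\Omega$ increase to the plane. By the reverse Fatou lemma, $\limsup\langle\chi_\Box\rangle>0$ with positive disorder probability. A subsequential limit is then a Gibbs state that is not invariant under $\mathbf S\to-\mathbf S$. The existence of such a state is a translation-invariant event, so it has probability one by ergodicity. ∎

## V. Higher temperatures: proof of Theorem 2

We may assume $T\ge K$, since (4) is otherwise trivial. Then $\ln(1/T)\le C\Lambda$. For $p=0$, all terms involving vacancies below are absent.

Fix a large even $k$, and tile the plane by squares of side $k+20$. Let $G$ run over the central $k\times k$ squares of the tiles that lie in $\Omega$ and meet no patch. Put $H_G=\sum_{x\in G}e_x$.

Among the spins entering $H_G$, choose three *references* on the boundary, one per sublattice, and call the others *inner*. All remaining spins of $\Omega$, references included, are *outer*. Up to boundary terms, their number satisfies $N_{\rm o}\le C(k^{-1}+\Lambda^{-11/6})|\Omega|$. We write $o_T(1)$ for terms that vanish as $T\to0$ at fixed $k$ and $J$.

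### Spin waves in one square

Let $z(n,\tau)$ be the integral of $\exp(-\beta H_G+\tau\sum_{\triangle\subset G}W)$ over the inner spins, with the references fixed at $n$. By (S1), the constant field is the unique minimum of $H_G$ and is nondegenerate. Laplace's method gives, uniformly in $n$,
$$
z(n,\tau)=(1+o_T(1))\,z_0(T)\,\det(1+J\mathcal Q_n)^{-1/2}\,e^{\tau N_\triangle W(n)} .
$$
Here $N_\triangle\le2k^2$ counts the triangles of $G$, and $z_0$ does not depend on $n$. The matrix $\mathcal Q_n$ is built as follows. Let $\mathsf D$ and $\mathsf Q$ be the matrices of $\sum_Gd_x$ and $\sum_Gq_x$ on the inner sites, and let $\hat{\mathsf Q}=\mathsf D^{-1/2}\mathsf Q\,\mathsf D^{-1/2}$. Then $\mathcal Q_n$ has blocks $\hat{\mathsf Q}_{XY}\otimes P_XP_Y$, where $P_X$ projects perpendicularly to $n_X$.

We have $\|\hat{\mathsf Q}\|\le C$ and $\hat{\mathsf Q}_{XX}=0$. For $X\neq Y$, the Hilbert–Schmidt norms obey $\|\hat{\mathsf Q}_{XY}\|_{\rm HS}^2\ge ck^2$. This is because $\|\mathsf D\|\le C$, while $\mathsf Q$ has an entry $\pm\frac12$ on each interior $J_1$ bond. Expanding the logarithm,
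$$
\ln\det(1+J\mathcal Q_n)=-\frac{J^2}2\sum_{X\ne Y}\|\hat{\mathsf Q}_{XY}\|_{\rm HS}^2\,(1+\sigma_{XY}^2)+\mathcal R(n).
$$

The remainder $\mathcal R$ collects the orders $J^3$ and higher, and its second derivatives are at most $C|J|^3k^2$. It takes the same value on all collinear triples. It is stationary there, since a rotation by $\pi$ about the common axis reverses every tilt. So it differs from that value by at most $C|J|^3k^2W(n)$.

For small $|J|$, the logarithm of the determinant therefore exceeds its collinear value by at least $cJ^2k^2W(n)$. Take $\tau=cJ^2$ with a small enough $c$, and let $z_*$ be $z(n,0)$ at a collinear $n$. Then
$$
\sup_nz(n,\tau)\le(1+o_T(1))\,z_* .\tag{S11}
$$

### Comparison of partition functions

Let $\mathcal Z(\tau)$ be the partition function of $\mathcal H'$ with the extra weight $\exp(\tau\sum_G\sum_{\triangle\subset G}W)$. Let $N_G$ count the squares $G$, and $N_\Delta$ the sites in the $\Delta_i$.

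For the upper bound, use $E_i\ge\min f_i$. From the cells outside all $G$ and $\Delta_i$, keep only the bonds of a spanning forest on the outer spins outside the $\Delta_i$, rooted at frozen spins. Integrate the inner spins by (S11), and then the forest:
$$
\ln\mathcal Z(\tau)\le-\beta\sum_i\min f_i+N_G\big(\ln z_*+o_T(1)\big)+(N_{\rm o}-N_\Delta)\ln T+CN_{\rm o}.
$$

For the lower bound, take a constant collinear background and insert the field of Lemma 3(b) in each $\Delta_i$. Let the outer spins be independent and uniform in caps of radius $\sqrt T$ around this configuration. Given the references, let the inner spins follow the Gibbs measure of $H_G$.

For small $T$, Laplace's method and (P1) bound the mean square displacement of an inner spin by $CT\ln k$. The Gibbs variational principle gives
$$
\ln\mathcal Z(0)\ge-\beta\sum_i(\min f_i+C\kappa)+N_G\big(\ln z_*-o_T(1)\big)+N_{\rm o}(\ln T-C\ln k)-C\beta|\partial\Omega| .
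$$

Passing from $\mathcal H'$ to $\mathcal H$ changes each logarithm by at most $C\beta\sum_bI_b$. The mean density of irregular vacancies is $O(p\Lambda^{-5/4})\le CK$, and that of regular ones is at most $3p$.

Subtract the two bounds, apply Jensen's inequality, and average over the disorder. Adding the triangles outside the squares $G$, we find
$$
cJ^2\limsup_{|\Omega|\to\infty}\overline{\langle W_\Omega\rangle}\le\frac{CK}T+\frac{C\ln k}k+C\Lambda^{-11/6}(\Lambda+\ln k)+o_T(1).
$$
Letting $(T,p)\to(0,0)$ and then $k\to\infty$ proves (4). ∎

## References

[1] C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989).

[2] B. E. Larson and C. L. Henley, arXiv:0811.0955.

[3] C. Weber and F. Mila, Phys. Rev. B **86**, 184432 (2012).

[4] V. S. Maryasin and M. E. Zhitomirsky, Phys. Rev. Lett. **111**, 247201 (2013).

[5] C. Letouzé, P. Viot, and L. Messio, Phys. Rev. Lett. **135**, 186504 (2025); arXiv:2503.24139.

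[6] V. Grison, P. Viot, B. Bernu, and L. Messio, Phys. Rev. B **102**, 214424 (2020).

[7] P. K. Vishnu, P. Patil, R. Narayanan, T. Vojta, and J. A. Hoyos, arXiv:2612.48629.

[8] M. Biskup, L. Chayes, and S. A. Kivelson, Ann. Henri Poincaré **5**, 1181 (2004).

[9] N. Crawford, arXiv:1203.5808.

[10] N. Crawford and W. M. Ruszel, arXiv:2111.00241.

[11] D. Cioranescu and F. Murat, "A strange term coming from nowhere," in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997).

[12] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Sec. 4.4.

[13] R. Hardt, D. Kinderlehrer, and F.-H. Lin, Ann. Inst. H. Poincaré C **5**, 297 (1988).

[14] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[15] H.-J. Schmidt, arXiv:1701.02489.

[16] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
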